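\documentclass[prd,aps,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{About the uniqueness of the particle content of the standard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the color group, the number of generations and the fermion hypercharges together, without assuming the structure of a generation. The gauge group is $H\times SU(2)_L\times U(1)_Y$ with any semisimple $H$, and the numbers of boson and fermion states are required to match at high energy. We assume that the fermions are chiral, anomaly free and massive through Higgs doublets, that color singlets have integer charge and that the nonabelian couplings are asymptotically free. Then either $H=SU(3)$ and the fermions are the three standard generations with right handed neutrinos, with hypercharge beta function coefficient $10$, or this coefficient is at least $18$. We also prove two sharp Casimir inequalities whose saturation selects the same spectrum without asymptotic freedom. The matching requires $72$ real scalars, at most $36$ of them colored.
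\end{abstract}
\maketitle

With right handed neutrinos included, the standard model has $12$ gauge bosons and $48$ Weyl fermions, and nothing in its Lagrangian relates the two numbers. Following \cite{FJ}, it was proposed in \cite{Jora} that the first number determines the second. A heuristic count of the spinors needed to write the gauge fields as fermion bilinears gave $36$ quark and $12$ lepton states, and a further count suggested $72$ real scalars. That method leaves the multiplets of the fermions undetermined. Boyle and Turok \cite{BT}, \cite{BTV} later obtained four Weyl fermions per gauge boson by cancelling the vacuum energy and the Weyl anomaly with four derivative scalars. Anomalies force the number of generations to be a multiple of three in several extensions of the model \cite{PP}-\cite{GM}, and three generations with three colors form the minimal nontrivial solution of a discrete anomaly matching problem \cite{Wang}, \cite{WWY}. In all these arguments the content of a generation is an input.

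The complementary problem of deriving one generation was studied in \cite{GengMarshak}-\cite{FN}. In particular Froggatt and Nielsen \cite{FN} obtain it from anomaly cancellation and the absence of invariant mass terms. They assume the group $S(U(2)\times U(3))$, allow only singlets and defining representations with $|Y|\leq 1$, and leave the number of generations free. Here we solve the two problems at once. We require that the Higgs mechanism makes every fermion massive, and in exchange we place no bound on the color group, on the size of the multiplets or on the hypercharges. Our results are conditional on the assumptions labeled (A)-(E) below. The first of these is a postulate in the spirit of \cite{Jora}, \cite{BT} and is not a known consistency condition.

We begin with the gauge group,
\begin{eqnarray}
G=H\times SU(2)_L\times U(1)_Y,\qquad n=\dim G=\dim H+4,
\end{eqnarray}
where $H$ is any nontrivial compact, simply connected, semisimple group. The left handed Weyl fermions form a finite dimensional representation $R$ and the real scalars a real representation $S$. A multiplet with color $r$ and weak isospin $t$ is written $(r,2t+1)_Y$, and $Q=t_3+Y$. For each simple factor $a$ of $G$ we denote by $I_a$ the Dynkin index and by $h_a$ its value in the adjoint representation, normalized to be the dual Coxeter number. For the abelian factor $I_Y={\rm Tr}\,Y^2$ and $h_Y=0$. Spectra related by an overall conjugation or by an automorphism of $H$ are identified.

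To compare bosons with fermions we switch off all couplings and masses and place the conformally coupled fields on the unit three sphere. A particle of helicity $s$ or $-s$, with $s=0,\frac12,1$, has energies $E=s+1,s+2,\dots$ with degeneracies $E^2-s^2$ \cite{Sundborg}. Its partition sum is:
\begin{eqnarray}
\zeta_s(\beta)=\sum_E(E^2-s^2)e^{-\beta E}
=e^{-s\beta}\,\frac{\cosh\frac{\beta}{2}+2s\sinh\frac{\beta}{2}}{4\sinh^3\frac{\beta}{2}}
=\frac{2}{\beta^3}-\frac{s^2}{\beta}+O(1).
\end{eqnarray}
Let ${\rm Str}$ be the sum over all helicity states of particles and antiparticles, with a minus sign for fermions, and let a hermitian generator $X$ of $G$ act as an imaginary chemical potential. Antiparticles carry opposite charges, so ${\rm Str}\,X=0$ and
\begin{eqnarray}
{\rm Str}\left[\zeta_s(\beta)e^{i\beta X}\right]=\frac{2}{\beta^3}\,{\rm Str}\,1-\frac{1}{\beta}\,{\rm Str}\,(s^2+X^2)+O(1).
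\label{graded}
\end{eqnarray}
The matching postulate is:

(A) The graded sum in Eq. (\ref{graded}) stays bounded as $\beta\rightarrow0$, for every $X$.

This is equivalent to ${\rm Str}\,1={\rm Str}\,s^2={\rm Str}\,X^2=0$. Since ${\rm Str}\,1=\dim S-2\dim R+2n$ and ${\rm Str}\,s^2=2n-\frac12\dim R$, the three conditions read:
\begin{eqnarray}
\dim R=4n,\qquad \dim S=6n,\qquad I_a(S)=2I_a(R)-2h_a.
\label{sumrules}
\end{eqnarray}
These sum rules are not new. The vanishing of ${\rm Str}\,1$ is due to Pauli (see \cite{Visser}). The vanishing of ${\rm Str}\,s^2$ is a helicity sum rule of the ${\cal N}=4$ multiplet \cite{Curtright}, and the same combination controls the running of Newton's constant \cite{BTV}. Relations among indices like the last one arise in the cancellation of quadratic divergences \cite{DJM}, and cancellations in graded partition functions without supersymmetry were studied in \cite{CSU}. Our subject is what the sum rules imply for $H$ and $R$.

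The last relation in Eq. (\ref{sumrules}) eliminates the scalars from the one loop beta functions. With $d\alpha_a^{-1}/d\ln\mu=-b_a/2\pi$ above all thresholds,
\begin{eqnarray}
b_a=\frac23I_a(R)+\frac16I_a(S)-\frac{11}{3}h_a=I_a(R)-4h_a.
\label{beta}
\end{eqnarray}
The other assumptions are general properties of the known particles:

(B) The gauge anomalies cancel, including the global $SU(2)_L$ anomaly \cite{Witten}.

(C) No gauge invariant mass term can be written for a fermion that is not a gauge singlet. The Yukawa couplings to one or more doublets $(1,2)_{1/2}$, with vacuum values that preserve $Q$, give a nonsingular mass matrix on $R$.

(D) Color singlets have integer charge, in the sense that $e^{2\pi iQ}$ acts on $R$ as a fixed element $z$ of the center of $H$. The choice $z=1$, for which no fractional charges exist, is allowed.

(E) The nonabelian couplings are asymptotically free at one loop, $b_a<0$.

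We first determine the possible color groups and isospins. Choose a basis of $R$ made of $t_3$ eigenstates of irreducible multiplets. A Higgs doublet connects only half integer to integer isospin, so by (C) each of these two sectors has dimension $\frac12\dim R$. A nonzero term in the determinant of the matrix that connects them arranges all basis states in pairs, with one state from each sector. The members of a pair satisfy:
\begin{eqnarray}
r'=\bar r,\qquad Q'=-Q,\qquad t_3+t_3'=\pm\frac12.
\label{pairs}
\end{eqnarray}
Define
\begin{eqnarray}
\Delta={\rm Tr}_R\,t(t+1)-\frac38\dim R.
\label{delta}
\end{eqnarray}
This is the sum of $t(t+1)$ over the states of integer isospin and of $t(t+1)-\frac34$ over the others. Singlets and doublets contribute zero, a triplet contributes $6$ and a larger multiplet at least $12$. Thus $\Delta\geq6p$, where $p$ is the number of $SU(2)_L$ multiplets with $t\geq1$. Whenever we count such multiplets, doublets included, each color is counted separately.

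The global anomaly cancels only if the number of multiplets with $2t+1=2$ mod $4$ is even. The half integer multiplets have total dimension $2n$, so $n$ must be even. Moreover $I_2(R)=\frac13{\rm Tr}_R\,t(t+1)$, and (E) gives:
\begin{eqnarray}
I_2(R)=\frac n2+\frac\Delta3<8.
\label{weak}
\end{eqnarray}
Hence $\dim H$ is even and smaller than $12$. This leaves $SU(2)\times SU(2)$, $SU(3)$ and $Sp(4)$, with $n=10$, $12$ and $14$. For the last two groups $\Delta=0$. For the first, either $\Delta=0$, or $\Delta=6$ with a single colorless weak triplet. In every case the half integer sector consists of $n$ doublets. The pairing gives ${\rm Tr}_R\,Q^2=2\sum(2Y^2+\frac12)$, summed over these doublets, and ${\rm Tr}_R\,Q^2=b_Y+I_2(R)$. Therefore
\begin{eqnarray}
b_Y=\frac{3n}{2}+4P-\frac\Delta3,\qquad P=\sum_{\rm doublets}\left(Y^2-\frac14\right).
\label{bY}
\end{eqnarray}

Except in the colorless sector of the case $\Delta=6$, the pairing also fixes the weak singlets in terms of the doublets. The fermions then fall into blocks of a familiar form \cite{Foot}:
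\begin{eqnarray}
[r,Y]=(r,2)_Y+(\bar r,1)_{-Y-\frac12}+(\bar r,1)_{-Y+\frac12}.
\label{block}
\end{eqnarray}
The only local anomalies of a block are $SU(2)_L^2U(1)_Y$ and $U(1)_Y^3$, and both are proportional to $Y\dim r$. For $\Delta=0$ they cancel if and only if
\begin{eqnarray}
\sum_{\rm doublets}Y=0.
\label{anomaly}
\end{eqnarray}
The absence of invariant mass terms gives two exclusion rules, which can be read from Eq. (\ref{block}). First, two blocks $[r,Y]$ and $[\bar r,Y']$ cannot coexist if $Y+Y'=0,\pm1$. The only exception is $r=1$, $Y=Y'=\pm\frac12$, where the mass term involves gauge singlets. Second, a single block with $r=\bar r\neq1$ cannot have $Y=0$, and it cannot have $Y=\pm\frac12$ if $r$ is real.

We call the colorless doublets leptons. By (D) they have $|Y|=\frac12,\frac32,\frac52,\dots$, and they contribute $0,2,6,\dots$ to $P$. When $\Delta=0$ the first rule implies that all leptons with $|Y|\leq\frac32$ have hypercharges of the same sign. We need one more restriction, for $SU(3)$ and $Sp(4)$, which both have $h_H=3$. A block contributes $4I(r)$ to $I_H(R)$, so $I_H(S)\geq0$ and $b_H<0$ give:
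\begin{eqnarray}
\frac34\leq\sum_{\rm blocks}I(r)<3.
\label{color}
\end{eqnarray}

Consider now $Sp(4)$ and $SU(2)\times SU(2)$. All their representations are self conjugate and $z^2=1$. Thus $2Y$ is an integer for every doublet, and it is nonzero by the second rule. No term of $P$ is negative.

For $Sp(4)$, Eq. (\ref{color}) allows only the colors $4$ and $5$, with indices $\frac12$ and $1$, and it requires a block with $r=5$ or two blocks with $r=4$. If all doublets had $|Y|=\frac12$, the first option would violate the second rule and the second option the first rule. Some block therefore has $|Y|\geq1$. It contributes at least $2$ to $P$, and so $b_Y\geq29$.

For $SU(2)\times SU(2)$ with $\Delta=0$, suppose that all doublets had $|Y|=\frac12$. There would be five of each sign, and for one of the signs all five would be colored. Some colored block would then have odd $\dim r$, hence real $r$, against the second rule. Thus some block has $|Y|\geq1$, which gives $P\geq\frac32$ and $b_Y\geq21$. If $\Delta=6$, the triplet has integer hypercharge, which is nonzero by (C). It contains a state with $|Q|\geq2$, whose partner belongs to a lepton with $|Y|\geq\frac32$. Then $P\geq2$ and again $b_Y\geq21$.

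We are left with $SU(3)$, where $b_Y=18+4P$, and we shall find all solutions with $P<2$. The only colored representations of index below $3$ are the triplet, of index $\frac12$, the sextet, of index $\frac52$, and their conjugates. There are $12$ doublets. By Eq. (\ref{color}) the colored ones form either two, three or four triplet blocks, or a single sextet block.

Let first $z=1$. Every doublet has half odd $Y$ and contributes either $0$ or at least $2$ to $P$. Hence all have $|Y|=\frac12$, with six of each sign. After a conjugation the leptons, if there are any, have $Y=-\frac12$. The first rule forbids blocks with $r=3$ and $r=\bar3$ together. This leaves four spectra, all with $b_Y=18$:
\begin{eqnarray}
&&2[3,\tfrac12]+j[3,-\tfrac12]+(6-3j)[1,-\tfrac12],\qquad j=0,1,2,
\nonumber\\
&&[6,\tfrac12]+6[1,-\tfrac12].
\label{integer}
\end{eqnarray}

Let now $z\neq1$. We name the representations so that doublets in $3$ and $\bar6$ have $Y=\frac16$ mod $1$, while those in $\bar3$ and $6$ have $Y=-\frac16$ mod $1$. A colored doublet with $|Y|=\frac16,\frac56,\frac76,\frac{11}{6},\dots$ contributes $-\frac29,\frac49,\frac{10}{9},\frac{28}{9},\dots$ to $P$. The negative terms add up to no less than $-\frac83$. Thus $P<2$ excludes leptons with $|Y|\geq\frac52$ and colored blocks with $|Y|\geq\frac{11}{6}$, and all lepton hypercharges have the same sign. There are at least six colored doublets, so $P\geq\frac83$ unless one of the blocks has $|Y|=\frac16$. After a conjugation this block has $Y=\frac16$.

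If it is $[\bar6,\frac16]$, it contributes $1$ to Eq. (\ref{anomaly}). The six leptons contribute at least $3$ in absolute value, and the anomaly cannot cancel. The block is therefore $[3,\frac16]$, which by the first rule excludes $[\bar3,-\frac16]$, $[\bar3,\frac56]$ and $[\bar3,-\frac76]$. Let there be $k$ triplet blocks, of which $u$ are $[3,-\frac56]$, $w$ are $[3,\frac76]$ and the others are $[3,\frac16]$. Let $m$ of the $12-3k$ leptons have $|Y|=\frac32$. Eq. (\ref{anomaly}) and the bound on $P$ require:
\begin{eqnarray}
&&|k-6u+6w|=12-3k+2m,
\nonumber\\
&&P=-\frac{2k}{3}+2u+4w+2m<2.
\label{dioph}
\end{eqnarray}
For $k=4$ there are no leptons, and the first line would give $6(u-w)=4$. For $k=2$ or $3$ the second line gives $w=0$ and $u+m\leq1$. If $k=2$, the left side of the first line is $2$ or $4$ while the right side is at least $6$. So $k=3$. The left side is then $3$, and $m=0$. The two values of $u$ give:
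\begin{eqnarray}
&&3[3,\tfrac16]+3[1,-\tfrac12],\qquad b_Y=10,
\label{sm}\\
&&2[3,\tfrac16]+[3,-\tfrac56]+3[1,\tfrac12],\qquad b_Y=18.
\label{exotic}
\end{eqnarray}
Written in full, Eq. (\ref{sm}) is:
\begin{eqnarray}
R=3\left[(3,2)_{\frac16}+(\bar3,1)_{-\frac23}+(\bar3,1)_{\frac13}+(1,2)_{-\frac12}+(1,1)_1+(1,1)_0\right].
\label{smfull}
\end{eqnarray}

We have proved our first result. {\it Under (A)-(E), if $b_Y<21$, or if $H$ is simple and $b_Y<26$, then $H=SU(3)$ and $R$ is one of the six spectra in Eqs. (\ref{integer}), (\ref{sm}) and (\ref{exotic}). In particular the three standard generations, with $b_Y=10$, are the only solution with $b_Y<18$ for any semisimple color group.} The fractional quark charges, the repetition of identical generations and the division into $36$ quark and $12$ lepton states are all part of the conclusion.

The gap between $10$ and $18$ has a physical meaning. At one loop the hypercharge coupling stays finite up to $M_P=1.2\times10^{19}$ GeV only if the integral of its beta function coefficient over $\ln\mu$, from $M_Z$ to $M_P$, is less than $2\pi\alpha_Y^{-1}(M_Z)\simeq618$ \cite{PDG}. For Eq. (\ref{smfull}) the integral is below $400$. The fermions get their masses at the electroweak scale, and we take them lighter than $1$ TeV. They alone contribute $\frac23b_Y$ to the coefficient. If the scalars are lighter than $10^6$ GeV, any spectrum with $b_Y\geq18$ gives at least $12\times6.9+18\times30.1\simeq625$. With these thresholds the standard fermions are the only solution without a one loop Landau pole below $M_P$. For $b_Y\geq26$ the fermions already give $\frac{52}{3}\times37.0\simeq641$, so for simple $H$ no spectrum outside our list survives, whatever the scalar masses.

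The argument above used asymptotic freedom and the third sum rule. We now give a second characterization that needs neither. From Eq. (\ref{sumrules}) it takes only $\dim R=4n$, so it applies equally when that count has another origin, as in \cite{BT}. The idea of measuring the size of a representation by its Casimir relative to the adjoint is due to Bennett and Nielsen. They applied it to the gauge group, and its extension to the fermions was left open in \cite{Nielsen}. We use an additive measure in place of their multiplicative one.

Let $H$ be any simple group, and let $R\neq0$ be a representation of any dimension that satisfies (B), (C) and (D) with $z\neq1$. Let $C$ be the color Casimir, equal to $h=h_H$ in the adjoint representation, and assign to each state the number
\begin{eqnarray}
F=\frac{2C}{h}+Q^2-1.
\end{eqnarray}
To find the sign of $F$ we use $C(\lambda)=\frac12(\lambda,\lambda+2\rho)$, where $\lambda$ is the highest weight and $\rho$ the Weyl vector. For the $j$th fundamental weight the values of $2C/h$ are \cite{Slansky}:
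\begin{eqnarray}
&&SU(N):\ \frac{j(N-j)(N+1)}{N^2},\qquad Sp(2N),\ N\geq2:\ \frac{j(2N+2-j)}{2N+2},
\nonumber\\
&&Spin(N),\ N\geq7:\ \frac{j(N-j)}{N-2}\ \ ({\rm tensors}),\quad\frac{N(N-1)}{8(N-2)}\ \ ({\rm spinors}).
\end{eqnarray}
For $E_6$ and $E_7$ they are at least $\frac{13}{9}$ and $\frac{19}{12}$, and the other exceptional groups have trivial center. All these values are at least $\frac34$. Since $C(\lambda+\lambda')\geq C(\lambda)+C(\lambda')$ for dominant weights, every other colored representation has $2C/h\geq\frac32$. Hence $2C/h>1$ for all colored states, except in the defining representations of $Sp(2N)$ and $SU(N)$ and their conjugates. For $Sp(2N)$ these have $2C/h\geq\frac56$, and $z\neq1$ forces $|Q|\geq\frac12$, so $F>0$. For $SU(N)$ they have $2C/h=1-1/N^2$, and $z\neq1$ forces $|Q|\geq1/N$, so $F\geq0$. Thus $F$ is negative only on neutral colorless states, where $F=-1$. It vanishes only on colorless states with $|Q|=1$ and on states in $N$ or $\bar N$ of $SU(N)$ with $|Q|=1/N$.

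The two members of a pair in Eq. (\ref{pairs}) have the same $F$. Let $F_\pm$ be the sum of this common value over the pairs with $t_3+t_3'=\pm\frac12$. Odd powers of $t_3$ are traceless in each multiplet, so the cancellation of the $SU(2)_L^2U(1)_Y$ anomaly gives:
\begin{eqnarray}
\frac12(F_+-F_-)={\rm Tr}_R\,t_3F=2\,{\rm Tr}_R\,t_3^2Y=0.
\end{eqnarray}
Therefore ${\rm Tr}_R\,F=2(F_++F_-)=4F_-$. By (C) the multiplets $(1,2)_{1/2}$ and $(1,2)_{-1/2}$ are not both in $R$, and after a conjugation the first is absent. A neutral colorless pair with $t_3+t_3'=-\frac12$ cannot be made from a doublet and a singlet, because the doublet would be $(1,2)_{1/2}$. It must use the neutral state of a multiplet with $t\geq1$, and each multiplet has at most one such state. It follows that
\begin{eqnarray}
{\rm Tr}_R\,F=4F_-\geq-4p\geq-\frac23\Delta.
\label{trF}
\end{eqnarray}
From ${\rm Tr}_R\,Q^2={\rm Tr}_R\,[Y^2+\frac13t(t+1)]$ and Eq. (\ref{delta}) we also have:
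\begin{eqnarray}
{\rm Tr}_R\left[\frac{2C}{h}+t(t+1)+Y^2\right]=\frac54\dim R+{\rm Tr}_R\,F+\frac23\Delta.
\end{eqnarray}
In terms of averages over the states of $R$, the bound $\Delta\geq0$ and Eq. (\ref{trF}) become:
\begin{eqnarray}
\left\langle t(t+1)\right\rangle\geq\frac38,\qquad
\left\langle\frac{2C}{h}+t(t+1)+Y^2\right\rangle\geq\frac54.
\label{bounds}
\end{eqnarray}
The constants do not depend on the color group.

Suppose that both bounds are saturated. Then $\Delta=p=0$, so $R$ is a sum of blocks, and $F_-$ is a vanishing sum of nonnegative terms. The pairs that enter $F_-$ are those containing the lower component of a doublet, so every lower component has $F=0$. The possible blocks are $[1,-\frac12]$, $[1,\frac32]$ and, for $H=SU(N)$ with a suitable naming of $N$ and $\bar N$, $[N,\frac12-\frac1N]$ and $[\bar N,\frac12+\frac1N]$. The first exclusion rule allows only one of the first two types and only one of the last two. The second rule removes $[2,0]$ when $N=2$. All remaining blocks other than $[1,-\frac12]$ have $Y>0$. Eq. (\ref{anomaly}) then shows that $H=SU(N)$ and that $R$ consists of $g$ copies of just one of the following:
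\begin{eqnarray}
&&A_N=[N,\tfrac12-\tfrac1N]+(N-2)[1,-\tfrac12],\qquad\dim A_N=8(N-1),\quad N\geq3,
\nonumber\\
&&B_N=[\bar N,\tfrac12+\tfrac1N]+(N+2)[1,-\tfrac12],\qquad\dim B_N=8(N+1),\quad N\geq2.
\end{eqnarray}
Conversely these spectra satisfy (B)-(D) and saturate both bounds.

We now impose $\dim R=4n=4(N^2+3)$. This reads $N^2+3=2g(N\mp1)$, with the upper sign for $A_N$. Since $N^2+3=(N-1)(N+1)+4$, the number $N\mp1$ must divide $4$. The candidates $A_3$, $A_5$ and $B_3$ give $g=3$, $\frac72$ and $\frac32$. Only the first is an integer, and $3A_3$ is Eq. (\ref{smfull}).

This is our second result. {\it For every simple color group, every spectrum that satisfies (B)-(D) with $z\neq1$ obeys Eq. (\ref{bounds}). Among those with four Weyl fermions per gauge boson, exactly one saturates both bounds: three standard generations with three colors.} It follows that for every $\eta>1$ the standard fermions are the unique minimum of $\langle2C/h+\eta\,t(t+1)+Y^2\rangle$ in this class, with the color group allowed to vary.

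We turn to the scalars. For the fermions in Eq. (\ref{smfull}) we have $I_3(R)=I_2(R)=6$ and $I_Y(R)=10$, so Eq. (\ref{sumrules}) gives:
\begin{eqnarray}
\dim S=72,\qquad I_3(S)=6,\qquad I_2(S)=8,\qquad I_Y(S)=20.
\label{scalars}
\end{eqnarray}
Whatever their arrangement, $(b_3,b_2,b_Y)=(-6,-2,10)$. The colored real irreducible representations with index at most $6$ are $3+\bar3$, $8$ and $6+\bar6$, with indices $1$, $3$, $5$ and real dimensions $6$, $8$, $12$. The color content of $S$ is therefore six complex triplets, three triplets and an octet, a triplet and a sextet, or two octets. These contain $36$, $26$, $18$ and $16$ real fields. The equal division into colored and colorless scalars suggested in \cite{Jora} is thus the extreme case, and it requires color triplets. The multiplet $(6,3)$ chosen there has $I_3=15$ and is incompatible with (A).

It remains to check that the assumptions can all be met. The complex multiplets
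\begin{eqnarray}
8(1,2)_{\frac12}+3(3,1)_{\frac23}+3(3,1)_{-\frac13}+(1,1)_1+(1,1)_0
\end{eqnarray}
contain $2(16+9+9+1+1)=72$ real fields, with $I_3=6$, $I_2=8$ and $I_Y=2(4+4+1+1)=20$. Let $\Phi$ be one of the doublets, $\tilde\Phi=i\sigma^2\Phi^*$, and let $\phi_i$ be the other scalars. In the usual notation for the quarks and leptons we may take:
\begin{eqnarray}
{\cal L}&=&{\cal L}_{\rm kin}-\left(\bar q_Ly_u\tilde\Phi u_R+\bar q_Ly_d\Phi d_R+\bar l_Ly_\nu\tilde\Phi\nu_R+\bar l_Ly_e\Phi e_R+h.c.\right)
\nonumber\\
&&-\lambda\left(\Phi^\dagger\Phi-\frac{v^2}{2}\right)^2-\sum_iM_i^2\phi_i^\dagger\phi_i.
\end{eqnarray}
Here ${\cal L}_{\rm kin}$ contains the gauge invariant kinetic terms, the four Yukawa matrices are nonsingular, and $\lambda$ and $M_i^2$ are positive. This theory satisfies (A)-(E), and below the masses $M_i$ it reduces to the standard model with Dirac neutrinos. It serves only as a proof of existence. Unlike the fermions, the scalar multiplets are not fixed uniquely by our conditions. Since (A) refers to the free massless fields, it also says nothing about their masses or about the further couplings through which the charged scalars would have to decay in a realistic model.

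\end{document}
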